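# A short proof of Pradic's theorem on the Weihrauch lattice with iterated composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pradic showed that the inequalities valid in the partial Weihrauch degrees with join, meet, composition and iteration are characterized both by a short list of axioms and by a Büchi game. We give a short, self-contained proof of the full theorem. Completeness comes from one maximal filter, and the passage from validity to the game comes from a finite countermodel. The same arguments axiomatize the ordinary Weihrauch degrees, which Pradic left open, and give the PSPACE upper bound she conjectured.

## 1. Introduction

We prove the following theorem. All definitions are recalled in Section 2.

**Theorem (Pradic [7]).** For terms $e,f$ built from letters and $0,1,\top,\sqcup,\sqcap,\star,{}^\diamond$, the following are equivalent.

1. $e\le f$ is derivable in the theory $\mathrm{RSKA}_{s\sqcap}$.
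2. $e\le f$ is valid in the partial Weihrauch degrees.
3. Duplicator has a winning strategy in the simulation game from the position $(\emptyset,\{e\},f)$.

**Previous work.** The only proof I know is Pradic's. Its soundness part builds on Brattka and Pauly [1] and Westrick [9]. It has two further parts.

- To connect (2) with (3), it interprets alternating automata as problems with ordinal ranks, and proves by recursive reductions that this agrees with the semantics of terms. It then analyses an infinite generic valuation using budgeted tokens, execution strategies and histories [7, §3].
- To derive (1) from (3), it introduces *places* and *covers*, which record partial derivations with fresh variables. It proves a cover theorem by induction on a three-level order involving multisets. It then applies that theorem twice, together with a Galois connection [7, §4].

**What is new.** We prove (1)⇒(2)⇒(3)⇒(1) without this machinery.

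- For (3)⇒(1) we construct no derivations from strategies. If $e\le f$ is underivable, Spoiler plays inside one maximal filter of terms. The induction axiom enters through a three-line observation (Lemma 7(b)), and the rest is a structural induction on terms.
- For (2)⇒(3) we attach one real to each position of Spoiler's strategy. The resulting problems have finitely many instances and solutions, so uniformity is automatic. No semantics of automata is needed.

Section 6, which is not needed for the theorem, gives the two new corollaries mentioned in the abstract.

**Tools and credits.** We take only definitions from [7]. Besides Zorn's lemma and the s-m-n and recursion theorems, we use two classical facts, on which [7] also relies.

- In a Büchi game on a finite graph, one player has a positional winning strategy (see [2]).
- For each $n$ there are $n$ reals, none computable from the join of the others [5].

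Using independent Turing degrees as unforgeable tokens is Pradic's idea. Viewing a problem as an operator on sets of reals is standard [4, 8], and Lemma 2(c) is a form of Westrick's recursion [9]. Meeting an iterated term with the goal, as in Lemma 8, has counterparts in [7] and in Kozen's work on the μ-calculus [6]. Our use of maximality is in the spirit of Fine's selective filtration [3].

## 2. Definitions

### Axioms

Fix a finite alphabet $\Sigma$. The symbol $a$ always denotes a letter. The theory $\mathrm{RSKA}_{s\sqcap}$ says that $\le$ is a preorder for which $\sqcup,\sqcap,0,\top$ form a bounded distributive lattice, that $\star$ is monotone and associative with unit $1$, and the following:

- **(Dist)** $x\star0\le0$, $\ \top\le x\star\top$, $\ x\star(y\sqcup z)\le(x\star y)\sqcup(x\star z)$, and $(x\star y)\sqcap(x\star z)\le x\star(y\sqcap z)$.
- **(Str)** $(x\star y)\sqcap z\le(x\sqcap z)\star y$.
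- **(Unf)** $1\le x^\diamond$ and $x^\diamond\star x\le x^\diamond$.
- **(Ind)** If $z\sqcap(x\star y)\le x$, then $z\sqcap(x\star y^\diamond)\le x$.

Between terms, $\le$ denotes derivable inequality and $\equiv$ denotes derivable inequality in both directions.

### Problems

A *real* is an element of $\mathbb N^{\mathbb N}$. We write $k\cdot x$ for application in Kleene's second algebra, and we use λ-notation, tuples and tags $\mathrm{in}_1,\mathrm{in}_2$.

A (partial Weihrauch) *problem* $P$ consists of a set $\operatorname{dom}P$ of reals, its *instances*, and a possibly empty set of reals $P(u)$, the *solutions* of each instance $u$. We write $P\le_W Q$ if there are computable $\varphi,\psi$ such that, for each $u\in\operatorname{dom}P$, we have $\varphi(u)\in\operatorname{dom}Q$ and $\psi(u,y)\in P(u)$ for all $y\in Q(\varphi(u))$.

| Problem | Instances | Solutions |
|---|---|---|
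| $0$ | none | |
| $1$ | $\langle\rangle$ | $\langle\rangle$ |
| $\top$ | $\langle\rangle$ | none |
| $P_1\sqcup P_2$ | $\mathrm{in}_i u$ with $u\in\operatorname{dom}P_i$ | $x\in P_i(u)$ |
| $P_1\sqcap P_2$ | $\langle u_1,u_2\rangle$ with $u_i\in\operatorname{dom}P_i$ | $\mathrm{in}_i x$ with $x\in P_i(u_i)$ |
| $P\star Q$ | $\langle v,h\rangle$ with $v\in\operatorname{dom}Q$ and $h\cdot y\in\operatorname{dom}P$ for all $y\in Q(v)$ | $\langle y,x\rangle$ with $y\in Q(v)$, $x\in P(h\cdot y)$ |

The problem $P^\diamond$ is defined by $P^\diamond=1\sqcup(P^\diamond\star P)$. Its domain is the least set satisfying this equation, and its solutions are defined by recursion on the instances.

A valuation $\rho$ of the letters in problems extends to all terms. An inequality $e\le f$ is *valid* if $\rho(e)\le_W\rho(f)$ for every $\rho$.

### The game

Every term other than $1$ has a *type*, which is $\exists$, $\forall$ or a letter, and a set of *successors*. The basic cases are these.

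| Term | $0$ | $x\sqcup y$ | $x\star1$ | $x^\diamond$ | $\top$ | $x\sqcap y$ | $a$ |
|---|---|---|---|---|---|---|---|
| Type | $\exists$ | $\exists$ | $\exists$ | $\exists$ | $\forall$ | $\forall$ | $a$ |
| Successors | none | $x,\ y$ | $x$ | $1,\ x^\diamond\star x$ | none | $x,\ y$ | $1$ |

For $y\ne1$, the term $x\star y$ has the type of $y$, and its successors are the terms $x\star y'$ with $y'$ a successor of $y$. We speak of $\exists$-terms, $\forall$-terms and $a$-terms. The unique successor of an $a$-term $t$ is written $t'$.

A *position* is a triple $(\Gamma,X,g)$, where $\Gamma\subseteq\Sigma$, $X$ is a finite set of terms, and $g$ is a term, the *goal*.

The position is *left* if $X$ contains an $\exists$- or $\forall$-term. Spoiler then picks such a term of $X$. He replaces an $\exists$-term by one of its successors (*explore*), or a $\forall$-term by all of them (*fork*).

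Otherwise the position is *right*, and the move depends on $g$.

- If $g$ is a $\forall$-term, Spoiler replaces it by a successor.
- If $g$ is an $\exists$-term, Duplicator replaces it by a successor.
- If $g$ is an $a$-term, Duplicator moves. If $a\in\Gamma$, she may go to $(\Gamma,X,g')$ (*junk*). She may also *fill* any $a$-term $t\in X$, going to $(\Gamma\cup\{a\},\,(X\setminus\{t\})\cup\{t'\},\,g')$.
- If $g=1$, the play ends, and Duplicator wins exactly when $1\in X$.

A player who cannot move loses. Explore, fork and fill moves are *marked*. Duplicator wins an infinite play exactly when it has infinitely many marked moves.

**Lemma 1.**

(a) The set $\mathrm{Sp}(t)$ of terms reachable from $t$ by taking zero or more successors has at most $2|t|$ elements, each of size at most $|t|^2$. Hence only finitely many positions are reachable in the game.

(b) An $\exists$-term lies above each of its successors. A $\forall$-term lies above the meet of its successors, the empty meet being $\top$. An $a$-term $t$ satisfies $t\equiv t'\star a$.

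*Proof.* Part (a) follows by induction, using
$$\mathrm{Sp}(x\star y)\subseteq\mathrm{Sp}(x)\cup\{x\star z:z\in\mathrm{Sp}(y)\},\qquad \mathrm{Sp}(x^\diamond)\subseteq\{1,x^\diamond\}\cup\{x^\diamond\star z:z\in\mathrm{Sp}(x)\}.$$
Part (b) is immediate for the terms in the table. It passes from $y$ to $x\star y$ by monotonicity, (Dist) and associativity. ∎

A *context* is an expression $K=x_1\star(\cdots\star(x_n\star\square))$ with $n\ge0$, and $K[t]$ is the result of putting $t$ in the hole. We have $K[t]\equiv K[1]\star t$. For $t\neq1$, the term $K[t]$ has the type of $t$, and its successors are the terms $K[t']$ with $t'$ a successor of $t$.

## 3. Derivable implies valid

For a problem $P$ and a set $A$ of reals, put
$$J_P(A)=\{\langle u,k\rangle: u\in\operatorname{dom}P\text{ and }k\cdot x\in A\text{ for all }x\in P(u)\}.$$
This is monotone in $A$ under inclusion. For operators $F,G$ on sets of reals, write $F\preceq G$ if one computable function maps $F(A)$ into $G(A)$ for every $A$. Write $F\simeq G$ if this holds in both directions. Let $+$ and $\times$ denote pointwise tagged union and product.

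**Lemma 2.**

(a) $P\le_W Q$ if and only if $J_P\preceq J_Q$.

(b) Up to $\simeq$, the operator $J_0$ is constantly empty, $J_\top$ is constantly $\mathbb N^{\mathbb N}$, and $J_1$ is the identity. Moreover,
$$J_{P\sqcup Q}\simeq J_P+J_Q,\qquad J_{P\sqcap Q}\simeq J_P\times J_Q,\qquad J_{P\star Q}\simeq J_Q\circ J_P.$$

(c) There is a computable function $\mathrm{fold}$ such that, if $m$ codes a map from $J_P(B)$ into $B$, then $\mathrm{fold}(m,-)$ maps $J_{P^\diamond}(B)$ into $B$.

*Proof.* (a) A reduction gives the map $\langle u,k\rangle\mapsto\langle\varphi(u),\lambda y.\,k\cdot\psi(u,y)\rangle$. Conversely, apply the given map to $\langle u,\lambda x.x\rangle\in J_P(P(u))$. If the result is $\langle v,k\rangle$, put $\varphi(u)=v$ and $\psi(u,y)=k\cdot y$.

(b) The constants and the join are immediate. For the meet, a function on a tagged union is a pair of functions. For composition, use the currying map
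$$\langle\langle v,h\rangle,k\rangle\mapsto\big\langle v,\ \lambda y.\langle h\cdot y,\ \lambda x.\,k\cdot\langle y,x\rangle\rangle\big\rangle$$
in one direction and uncurrying in the other.

(c) Use the recursion theorem to define
$$\begin{aligned}
\mathrm{fold}(m,\langle \mathrm{in}_1\langle\rangle,k\rangle)&=k\cdot\langle\rangle,\\
\mathrm{fold}(m,\langle \mathrm{in}_2\langle u,h\rangle,k\rangle)&=m\cdot\big\langle u,\ \lambda x.\,\mathrm{fold}(m,\langle h\cdot x,\ \lambda y.\,k\cdot\langle x,y\rangle\rangle)\big\rangle.
\end{aligned}$$
Induct on the instance of $P^\diamond$, for all $k$ at once. The first case is immediate. In the second, the induction hypothesis says that the argument of $m$ lies in $J_P(B)$. ∎

**Proof of (1)⇒(2).** By Lemma 2(a), we may check the axioms on operators. If $\Phi$ maps $A$ into $B$, then $\langle u,k\rangle\mapsto\langle u,\lambda x.\,\Phi(k\cdot x)\rangle$ maps $J_P(A)$ into $J_P(B)$. So composition of these operators is $\preceq$-monotone in both arguments. The lattice laws, the ordered monoid laws and (Dist) now follow from Lemma 2(b), since $+$ and $\times$ act pointwise.

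Axiom (Str) is witnessed by the map $\langle\langle u,k\rangle,c\rangle\mapsto\langle u,\lambda x.\langle k\cdot x,c\rangle\rangle$ from $J_Q(B)\times C$ to $J_Q(B\times C)$. Axiom (Unf) holds by the definition of $P^\diamond$.

For (Ind), suppose that a computable $\Phi$ maps $J_R(A)\times J_Q(J_P(A))$ into $J_P(A)$ for every $A$. Then $\langle c,x\rangle\mapsto\mathrm{fold}(\lambda y.\,\Phi\langle c,y\rangle,\,x)$ maps $J_R(A)\times J_{Q^\diamond}(J_P(A))$ into $J_P(A)$. ∎

## 4. Valid implies that Duplicator wins

Suppose that Duplicator has no winning strategy. Fix a positional winning strategy $\sigma$ for Spoiler. Let $V$ be the finite graph of positions and moves that occur in plays following $\sigma$. Write $X_p$ for the middle component of a position $p$.

No cycle of $V$ contains a marked move, since Duplicator could follow it forever. So there is a largest number $r(p)$ of marked moves on a path in $V$ from $p$. This *rank* never increases along a move, and it drops along a marked move.

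**The countermodel.** Choose a real $\gamma_p$ for each right position $p\in V$, none computable from the join of the others. If $p$ is left and $\sigma$ moves from $p$ to $q$, put $\gamma_p=\gamma_q$. This is a recursion on rank.

The problem $\rho(a)$ has an instance $\langle t,\gamma_p\rangle$ for each right position $p\in V$ and each $a$-term $t\in X_p$, where terms are coded by computable reals. The solutions of this instance are
$$\{\gamma_q:\ q\in V,\ r(q)<r(p),\ t'\in X_q\}.$$
Put $A=\{\gamma_p: p\in V\text{ is right and }1\in X_p\}$, and abbreviate $J_{\rho(t)}$ to $J_t$.

We show that the real attached to the initial position computes an element of $J_e(A)$ but no element of $J_f(A)$.

**Lemma 3.** If $p\in V$ and $t\in X_p$, then $\gamma_p$ computes an element of $J_t(A)$.

*Proof.* Induct on $r(p)$. Suppose that $p$ is left and $\sigma$ moves to $q$. Then $\gamma_p=\gamma_q$ computes an element of $J_s(A)$ for each $s\in X_q$. By Lemma 1(b), the meet of $X_q$ lies below $t$. Soundness and Lemma 2 give the claim.

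Suppose that $p$ is right. If $t=1$, then $\gamma_p\in A$, which suffices. Otherwise $t$ is an $a$-term. By induction, each solution of $u=\langle t,\gamma_p\rangle$ computes an element of $J_{t'}(A)$. There are finitely many solutions, so a finite prefix tells them apart. Hence one computable $k$ sends them all into $J_{t'}(A)$. Thus $\gamma_p$ computes $\langle u,k\rangle\in J_a(J_{t'}(A))$. Finally, $J_a\circ J_{t'}\simeq J_t$ because $t\equiv t'\star a$. ∎

A *run* is a finite path in $V$ from the initial position to a right position. Every finite path from the initial position extends, by Spoiler's left moves, to a run with the same final goal.

For a run $\pi$, let $\gamma_\pi$ be the join of the reals of its right positions. It computes $\gamma_q$ for every position $q$ on $\pi$. By independence, if it computes $\gamma_p$ for a right position $p$, then $p$ lies on $\pi$. Define
$$B_g=\{\alpha:\ \text{no run }\pi\text{ with final goal }g\text{ has }\alpha\le_T\gamma_\pi\}.$$
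Each $B_g$ is closed upwards under Turing reducibility.

**Lemma 4.**

(a) $A\subseteq B_1$.

(b) If $g'$ is a successor of an $\exists$-term $g$, then $B_{g'}\subseteq B_g$.

(c) If $g$ is a $\forall$-term, then $\bigcap_{g'}B_{g'}\subseteq B_g$, where $g'$ ranges over its successors.

(d) If $g$ is an $a$-term, then $J_a(B_{g'})\subseteq B_g$.

*Proof.* In each case, suppose that some $\alpha$ in the left-hand set is computable from $\gamma_\pi$, where the run $\pi$ ends in $(\Gamma,X,g)$. In (a) we take $g=1$.

(a) Here $\alpha=\gamma_p$ with $p$ on $\pi$ and $1\in X_p$. No move removes $1$, so $1\in X$. Then Duplicator has won against $\sigma$, which is impossible.

(b), (c) Extend $\pi$ by Duplicator's move to $g'$ in (b), or by the move of $\sigma$ to some $g'$ in (c). The longer run shows that $\alpha\notin B_{g'}$.

(d) Write $\alpha=\langle u,k\rangle$ with $u=\langle t,\gamma_p\rangle$. Then $p$ lies on $\pi$. If $t$ has been filled at or after $p$, then $a\in\Gamma$, and we extend $\pi$ by a junk move. Otherwise $t$ is still in $X$, and we extend $\pi$ by filling $t$.

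In both cases, after Spoiler's left moves, we have a run $\pi'$ with final goal $g'$ on which $t$ is filled at or after $p$. Let $q$ be the position just after that fill. Then $r(q)<r(p)$ and $t'\in X_q$, so $\gamma_q$ solves $u$. Therefore $k\cdot\gamma_q\in B_{g'}$. But $\gamma_{\pi'}$ computes $k\cdot\gamma_q$, a contradiction. ∎

**Lemma 5.** $J_t(B_{K[1]})\subseteq B_{K[t]}$ for every term $t$ and context $K$.

*Proof.* Induct on $t$. Since the sets $B_g$ are closed upwards, we may replace $J_t$ by its description in Lemma 2(b). The cases $0$ and $1$ are then trivial. Joins follow from Lemma 4(b), meets and $\top$ from 4(c), and letters from 4(d).

For $t=x\star y$, put $L=K[x\star\square]$. Then $L[1]$ is an $\exists$-term with successor $K[x]$, so $J_x(B_{K[1]})\subseteq B_{K[x]}\subseteq B_{L[1]}$. Hence
$$J_y(J_x(B_{K[1]}))\subseteq J_y(B_{L[1]})\subseteq B_{L[y]}=B_{K[t]}.$$

For $t=x^\diamond$, put $L=K[t\star\square]$ and $B=B_{K[t]}$. Lemma 4(b) gives $B_{K[1]}\subseteq B\subseteq B_{L[1]}$ and $B_{L[x]}\subseteq B$. So $J_x(B)\subseteq B$ by the induction hypothesis. By Lemma 2(c) with $m=\lambda y.y$, every element of $J_t(B)$ computes an element of $B$. Hence $J_t(B_{K[1]})\subseteq J_t(B)\subseteq B$. ∎

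**Proof of (2)⇒(3).** Let $p$ be the initial position. By Lemma 3, $\gamma_p$ computes an element of $J_e(A)$. Since $p$ lies on a run with final goal $f$, it computes no element of $B_f$. But $J_f(A)\subseteq J_f(B_1)\subseteq B_f$ by Lemmas 4(a) and 5. Thus $J_e\not\preceq J_f$, and so $\rho(e)\not\le_W\rho(f)$. ∎

## 5. If Duplicator wins, the inequality is derivable

A *filter* is a nonempty set of terms closed upwards under $\le$ and closed under $\sqcap$. The filter generated by a filter $W$ and a term $s$ is
$$W+s=\{x:\ w\sqcap s\le x\text{ for some }w\in W\}.$$

**Lemma 6.** Let $W$ be a filter. If $s\star y\in W$ and $x\in W+s$, then $x\star y\in W$. In particular, if $s\star a\in W$ and $g$ is an $a$-term outside $W$, then $g'\notin W+s$.

*Proof.* Take $w\in W$ with $w\sqcap s\le x$. By (Str), $(s\star y)\sqcap w\le(s\sqcap w)\star y\le x\star y$. The second statement follows because $g\equiv g'\star a$. ∎

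For the next two lemmas, let $W$ be **maximal among the filters that omit a term $d$**. Thus $s\notin W$ if and only if $d\in W+s$.

**Lemma 7.**

(a) If $x\sqcup y\in W$, then $x\in W$ or $y\in W$.

(b) If $s\star x^\diamond\in W$ and $s\notin W$, then $d\star x\in W$.

*Proof.* (a) Otherwise some $w\in W$ satisfies both $w\sqcap x\le d$ and $w\sqcap y\le d$. Distributivity gives $d\in W$.

(b) We have $d\in W+s$, so $d\star x^\diamond\in W$ by Lemma 6. If $d\star x\notin W$, then $w\sqcap(d\star x)\le d$ for some $w\in W$. By (Ind), $w\sqcap(d\star x^\diamond)\le d$. So $d\in W$, a contradiction. ∎

Call an $a$-term $t$ *loose* if there is $s\le t'$ with $s\star a\in W$ and $s\notin W$. Filling a loose term will let Spoiler pass to the larger filter $W+s$.

A *justification* of $t$ is a finite tree labelled by members of $W$, with root label $t$, such that:

- a node labelled $1$ is a leaf;
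- a node labelled by a $\forall$-term has one child for each successor;
- every other node has exactly one child, labelled by a successor, except that a node with a loose label may be a leaf.

Call $t$ *justified* if it has a justification.

**Lemma 8.** Every member of $W$ is justified.

*Proof.* We prove the following by induction on $t$.

> Let $K$ be a context and let $s\le K[1]$ satisfy $s\star t\in W$. Assume that $s\notin W$ or that $K[1]$ is justified. Then $K[t]$ is justified.

The lemma is the case $K=\square$, $s=1$. Throughout, $K[t]\in W$, because $s\star t\le K[1]\star t\equiv K[t]$.

- **$t=0$.** This is impossible, since $s\star0\le0\le d$.
- **$t=1$.** Here $s\in W$, so $K[1]$ is justified by assumption.
- **$t=\top$.** The term $K[t]$ is a $\forall$-term without successors.
- **$t=a$.** If $s\notin W$, then $K[a]$ is loose. Otherwise its successor $K[1]$ is justified.
- **$t=x\sqcup y$.** By (Dist) and Lemma 7(a), $s\star x$ or $s\star y$ lies in $W$. The induction hypothesis justifies the corresponding successor.
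- **$t=x\sqcap y$.** Both $s\star x$ and $s\star y$ lie in $W$. The induction hypothesis justifies both successors.
- **$t=x\star y$.** Put $L=K[x\star\square]$ and $s_1=s\star x$. Then $s_1\le L[1]$ and $s_1\star y\in W$. If $s_1\in W$, the induction hypothesis for $x,K,s$ justifies $K[x]$, and hence the $\exists$-term $L[1]=K[x\star1]$. So the induction hypothesis applies to $y,L,s_1$. It justifies $L[y]=K[t]$.
- **$t=x^\diamond$.** If $s\in W$, the successor $K[1]$ is justified. Otherwise $d\star x\in W$ by Lemma 7(b). Put $L=K[t\star\square]$ and $s_1=K[t]\sqcap d$. Then $s_1\le L[1]$ and $s_1\notin W$. Since $s_1\in W+d$, Lemma 6 gives $s_1\star x\in W$. The induction hypothesis for $x,L,s_1$ justifies $L[x]=K[x^\diamond\star x]$, which is a successor of $K[t]$. ∎

**Proof of (3)⇒(1).** Suppose that Duplicator has a winning strategy $\delta$ but $e\le f$ is underivable. Let $Z$ be the finite set of positions that occur in plays following $\delta$. Say that a set $W$ of terms *refutes* $(\Gamma,X,g)$ if
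$$X\subseteq W,\qquad g\notin W,\qquad W\text{ contains an }a\text{-term for each }a\in\Gamma.$$

Consider the filters that refute some position of $Z$. There is one, since $\{x:e\le x\}$ refutes the initial position. The union of a nonempty chain of such filters is again one: as $Z$ is finite, a single position is refuted cofinally along the chain. By Zorn's lemma, choose a maximal such filter $W$, refuting $p\in Z$.

Let $d$ be the goal of $p$. Any larger filter omitting $d$ would also refute $p$, so $W$ is maximal among the filters omitting $d$. Thus Lemma 8 applies. For $t\in W$, let $\|t\|$ be the least number of nodes in a justification of $t$. Put $\|X\|=\sum_{t\in X}\|t\|$.

Take a finite play following $\delta$ that reaches $p$. We continue it against $\delta$ so that **$W$ refutes every further position $(\Gamma,X,g)$, and $\|X\|$ drops at every marked move**.

- At a left position, Spoiler picks any $\exists$- or $\forall$-term of $X$. He replaces it by its children in a smallest justification.
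- If $g$ is a $\forall$-term at a right position, some successor lies outside $W$ by Lemma 1(b). Spoiler chooses it.
- If $g$ is an $\exists$-term at a right position, all its successors lie outside $W$ by Lemma 1(b).
- If Duplicator plays junk on an $a$-term $g$, then $W$ contains an $a$-term, and hence some $s\star a$. So $g'\notin W$ by Lemma 6.
- Suppose that Duplicator fills $t$. Again $g'\notin W$. If $t$ were loose with witness $s$, then $W+s$ would contain $t'$ and, by Lemma 6, omit $g'$. It would therefore refute the next position, which lies in $Z$. This contradicts the maximality of $W$. So $t$ is not loose, whence $t'\in W$ and $\|t'\|<\|t\|$.

Spoiler is never stuck. If the play ends with $g=1$, then $1\notin X$, because $X\subseteq W$ and $g\notin W$. Unmarked moves leave $X$ unchanged, so only finitely many marked moves occur. Thus Duplicator loses a play that follows $\delta$, a contradiction. ∎

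This completes the proof of the theorem.

## 6. Two by-products

### Ordinary Weihrauch degrees

A problem is *ordinary* if every instance has a solution. Pradic's derivations use $\top$, which is not ordinary, and she leaves the axiomatization of the ordinary degrees open [7, §2.3].

**Corollary 9.** An inequality $e\le f$ between $\top$-free terms holds in the ordinary Weihrauch degrees if and only if it has a $\top$-free derivation from the axioms above together with $0\star x\le0$.

*Proof.* Ordinary problems are closed under the operations, and $0\star P$ has no instances when $P$ is ordinary. So the system is sound.

For the converse, take $z=x\star y^\diamond$ in (Ind). This shows that $x\star y\le x$ implies $x\star y^\diamond\le x$. Consequently ${}^\diamond$ is monotone and $0^\diamond\equiv1$. We also have
$$0\sqcup x\equiv x,\qquad 0\sqcap x\equiv x\star0\equiv0\star x\equiv0.$$
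These laws rewrite $e$ either to $0$, a trivial case, or to a term without $0$. So assume that $e$ is $0$-free. Then so is every term in $\mathrm{Sp}(e)$.

If Duplicator does not win, modify the countermodel of Section 4. Choose a real $\beta$ not computable from the join of all the $\gamma_p$. Add $\beta$ to $A$, to the domain of every $\rho(a)$, and to the solutions of every instance, including the new one. The problems are now ordinary.

An induction on $0$-free terms $t$ shows that if $\beta$ computes an element of a set $B$, then it computes an element of $J_t(B)$. (For ${}^\diamond$, use $1\le x^\diamond$.) So Lemma 3 still holds. No $\gamma_\pi$ computes $\beta$, so Lemmas 4 and 5 still hold. Thus $e\le f$ fails for ordinary problems.

Ordinary validity therefore implies (3). Section 5 never introduces $\top$, so it applies verbatim to $\top$-free terms and derivations. ∎

### Polynomial space

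Pradic proved that validity is PSPACE-hard and in EXPTIME, and conjectured that it is in PSPACE [7, §5]. We prove this bound directly. We do not address her accompanying conjecture on the shape of Spoiler's strategies.

**Corollary 10.** Validity in the partial Weihrauch degrees is decidable in polynomial space. So is validity of $\top$-free inequalities in the ordinary degrees.

*Proof.* By the proof of Corollary 9, the two notions of validity agree when $e$ is $0$-free. So the rewriting given there reduces the second statement to the first.

Put $C=\mathrm{Sp}(e)\cup\mathrm{Sp}(f)$. By recursion on $|C\setminus U|$, call $U\subseteq C$ a *certificate* if it satisfies two conditions.

- **(C1)** A term $g\in C$ lies in $U$ whenever it is an $\exists$-term with a successor in $U$, or a $\forall$-term with all successors in $U$, or an $a$-term such that $U$ contains both $g'$ and some $a$-term.
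- **(C2)** Every member of $U$ has a justification labelled in $U$. Here an $a$-term $t$ counts as loose if, for every $a$-term $g\in C\setminus U$, some certificate $U'\supsetneq U$ contains $t'$ and omits $g'$.

We claim that $e\le f$ is underivable exactly when some certificate contains $e$ and omits $f$.

For the forward direction, let $W$ be maximal among the filters omitting some $d\in C$. We show by induction on $|C\setminus W|$ that $W\cap C$ is a certificate. Lemmas 1(b) and 6 give (C1). Lemma 8 gives (C2), once we check that a term $t\in C$ that is loose in the old sense is loose in the new sense. Let $s$ be its witness, and let $g\in C\setminus W$ have the same letter as $t$. Then $W+s$ contains $t'$ and $d$, and it omits $g'$. Extend it to a maximal filter omitting $g'$ and apply the induction hypothesis. The forward direction now follows by extending $\{x:e\le x\}$ to a maximal filter omitting $f$.

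Conversely, suppose that a certificate refutes the initial position. Spoiler plays as in Section 5, using (C1) in place of Lemmas 1(b) and 6. When Duplicator fills a loose term, he switches to the larger certificate supplied by (C2), which refutes the next position. He switches at most $|C|$ times, and between switches $\|X\|$ drops at every marked move. So he wins, and $e\le f$ is underivable by the theorem.

Finally, the definition of a certificate is a recursive test. To test $U$, loop over its proper supersets to determine the loose terms, compute the justified terms by iteration, and check (C1) and (C2). The recursion has depth at most $|C|+1$. By Lemma 1(a), each level uses polynomial space. ∎
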